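# A short proof of the Kong–Pu theorem on periodic orbits of the β-transformation with a hole at zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $m\ge2$ and $\beta\in(1,2]$, Kong and Pu determined the largest hole $(0,t)$ avoided by an orbit of least period $m$ of $z\mapsto\beta z \pmod 1$. We give a short, self-contained proof. Draw a periodic binary word as a path, measured against its mean slope. If the path fits in a closed strip of height one, the word comes from a shorter word by a substitution. If it does not, its least rotation is smaller, and its greatest rotation larger, than those of every word of the same length and slope that fits. One induction on $m$ then gives the theorem.

## 1. Introduction

### The theorem

For $\beta\in(1,2]$ let $T_\beta(z)=\beta z \pmod 1$ on $[0,1)$. Put
$$K_\beta(t)=\{z: T_\beta^n(z)\notin(0,t)\text{ for all }n\ge0\},$$
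$$\tau_m(\beta)=\sup\{t\in[0,1): K_\beta(t)\text{ contains an orbit of least period }m\},$$
with $\sup\emptyset=0$.

Words are over $\{0,1\}$ and are ordered lexicographically by $\prec$. We write $|w|$ for the length of $w$, $|w|_1$ for its number of ones, and $\bar a=1-a$ for a letter $a$. A *factor* is a finite block of consecutive letters. The least and greatest cyclic rotations of $w$ are $S(w)$ and $L(w)$. A word $w$ is *primitive* if it is not a power of a shorter word, and *Lyndon* if in addition $w=S(w)$. Writing $w^\infty=www\cdots=w_1w_2\cdots$, put
$$[w]_\beta=\sum_{n\ge1}w_n\beta^{-n}.$$
If $w$ contains both letters, then $[L(w)]_\beta$ decreases continuously and strictly on $(1,2]$, from $+\infty$ to a value below $1$. So it equals $1$ at a unique base $\beta(w)\in(1,2)$.

Let $\rho\in(0,1)$ be rational, with $\rho=p/q$ in lowest terms. The *Farey word* $\mathbf w_\rho$ is the word of length $q$ whose prefix of length $n$ has $\lfloor n\rho\rfloor$ ones, for each $n\le q$. Let $w^+$ and $w^-$ denote $w$ with its last letter raised or lowered by one. For a Farey word $s$ and a word $r=r_1\cdots r_d$, the word $s\bullet r$ consists of $d$ blocks. The first is $s^-$ if $r_1=0$ and $L(s)^+$ if $r_1=1$. For $i\ge2$, the $i$-th block is
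$$L(s),\quad L(s)^+,\quad s^-,\quad s\qquad\text{for}\qquad r_{i-1}r_i=00,\quad01,\quad10,\quad11,$$
respectively.

An (admissible) *$m$-chain* is a tuple of positive integers $c=(m,k_1,\dots,k_j)$ such that
$$k_i<m_i:=\gcd(m,k_1,\dots,k_{i-1})\quad(1\le i\le j),\qquad \gcd(m,k_1,\dots,k_j)=1.$$
Its word and its base are
$$W_c=\mathbf w_{k_1/m_1}\bullet\cdots\bullet\mathbf w_{k_j/m_j},\qquad \beta_c=\beta(W_c).$$
We bracket the product from the right. (The bracketing is immaterial by [AK], but we do not need this.)

No chain is a proper prefix of another, so chains are ordered by their first differing entry. Sorting by $k_1$ shows that the number of $m$-chains is $\psi(m)$, where $\psi(1)=1$ and $\psi(m)=\sum_{k=1}^{m-1}\psi(\gcd(m,k))$.

**Theorem 1** (Kong–Pu [KP, Theorem 1.3]). *Let $m\ge2$ and $N=\psi(m)$, and list the $m$-chains as $(m,1)=c_1\prec\dots\prec c_N=(m,m-1)$. Then $\beta_{c_1}<\dots<\beta_{c_N}$, and*
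$$
\tau_m(\beta)=\begin{cases}
0,&1<\beta\le\beta_{c_1},\\
[W_{c_i}]_\beta,&\beta_{c_i}<\beta\le\beta_{c_{i+1}},\quad 1\le i<N,\\
[\mathbf w_{(m-1)/m}]_\beta,&\beta_{c_N}<\beta\le2.
\end{cases}
$$
*The discontinuities of $\tau_m$ are exactly the $\psi(m)$ points $\beta_c$.*

### Previous work

Bi [B] treated the bases $2$, the golden ratio and the tribonacci number. Related questions on the periods of cycles avoiding a hole were studied by Allouche, Clarke and Sidorov [ACS] and by Hare and Sidorov [HS].

The only proof of Theorem 1 that I know of is in [KP, §§2–5]. It first determines the extremal Lyndon words, and the extremal greatest rotations, of length $m$ with $k$ ones. This takes four iterated transformations of words and Euclid's algorithm, with separate arguments for $\gcd(m,k)=1$, for $k\mid m$, and for the remaining case. It then divides the parameter intervals into four types and applies renormalization lemmas. It also relies on results from [AK], [CIT] and [KKLL].

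### What is new

The contribution of this note is the proof. Its key step is a comparison of words by height (Lemma 3). This one lemma both discards the non-optimal words and orders the optimal ones, and it treats $S$ and $L$ simultaneously. The word transformations, Euclid's algorithm and the four interval types are not needed, and no outside result is used. We obtain the following statement directly.

**Theorem 2.** *Let $m\ge2$.*

*(a) For each chain $c=(m,k,\dots)$, the word $W_c$ is Lyndon, of length $m$, with $k$ ones.*

*(b) If $c\prec e$ are $m$-chains, then $W_c\prec W_e$ and $L(W_c)\prec L(W_e)$.*

*(c) For each primitive word $x$ of length $m$ with $k$ ones, there is a chain $c=(m,k,\dots)$ with*
$$S(x)\preceq W_c\quad\text{and}\quad L(W_c)\preceq L(x).$$

Theorem 1 is deduced in §5. The theorem on extremal words, which occupies §§3–4 of [KP], becomes an immediate corollary (§6).

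Several ingredients are known, and are reproved here in a few lines each.

- Drawing words as paths near a line is standard for mechanical words [L, Chapter 2]. The lexicographic extremality of such words is classical; see [GLT] and the survey [AG].
- Up to rotation, the map $\Phi$ of §3 is the substitution used by Glendinning and Sidorov [GS]. A counterpart of Lemma 4, with a hole in place of a strip, is in [HS, §3].
- The operation $\bullet$, its monotonicity, and its compatibility with Lyndon words and with $L$ (compare Lemma 5) are due to Allaart and Kong [AK].
- Lemma 6 is the periodic case of Parry's results [P].

## 2. Comparing words by height

In §§2–3 fix $\rho=p/q\in(0,1)$ in lowest terms. The *height* of a word $v$ is
$$h(v)=h_\rho(v)=\rho|v|-|v|_1.$$
Height is additive under concatenation, and changing a $1$ to a $0$ raises it by exactly $1$. Call a nonempty word $y$ *narrow*, or *$\rho$-narrow*, if $|h(v)|\le1$ for every factor $v$ of $y^\infty$. Rotations of a narrow word are narrow.

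**Lemma 3.** *Let $y$ be narrow.*

*(a) If all nonempty prefixes of a word $v$ have positive height, then every factor of $y^\infty$ of length $|v|$ is $\succeq v$. If they all have negative height, then every such factor is $\preceq v$.*

*(b) Let $|x|=|y|$. If $x^\infty$ has a factor of height $>1$, then $S(x)\prec S(y)$. If $x^\infty$ has a factor of height $<-1$, then $L(x)\succ L(y)$.*

*Proof.* Exchanging the two letters and replacing $\rho$ by $1-\rho$ negates heights and reverses the order. So it suffices to prove the first statement of each part.

(a) A factor smaller than $v$ would begin with $v'0$, where $v'1$ is a prefix of $v$. Then $h(v'0)=h(v'1)+1>1$, contradicting narrowness.

(b) Let $v$ be a shortest factor of $x^\infty$ with $h(v)>1$. All its nonempty prefixes have positive height, since a prefix of height $\le0$ could be deleted. By (a), the prefix of $S(y)^\infty$ of length $|v|$ is $\succeq v$. It is not equal to $v$, because $y$ is narrow. Thus some shift of $x^\infty$ is smaller than $S(y)^\infty$, and so $S(x)\prec S(y)$. ∎

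## 3. The narrow words

Write $s=\mathbf w_\rho=0u1$, where $u$ may be empty, and let $\{\cdot\}$ denote fractional part. The rotation of $s$ by $i$ places has $\lfloor n\rho+\{i\rho\}\rfloor$ ones among its first $n$ letters. These counts are nondecreasing in $\{i\rho\}$, which takes the values $0,\frac1q,\dots,\frac{q-1}q$. So the least rotation has counts $\lfloor n\rho\rfloor$ and the greatest has counts $\lceil n\rho\rceil$. The two counts differ by one for $0<n<q$. Hence
$$S(s)=s=0u1,\qquad L(s)=1u0. \tag{1}$$

The four blocks in the definition of $\bullet$ are therefore all given by the formula $\bar r_{i-1}ur_i$, and
$$s\bullet r=(r_1ur_1)(\bar r_1ur_2)\cdots(\bar r_{d-1}ur_d).$$
By looking at the first letter where two words $r,r'$ of equal length differ, we get
$$r\prec r'\ \Longrightarrow\ s\bullet r\prec s\bullet r'. \tag{2}$$

We also use the cyclic version
$$\Phi(r)=(\bar r_dur_1)(\bar r_1ur_2)\cdots(\bar r_{d-1}ur_d).$$
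Rotating $r$ by one letter rotates $\Phi(r)$ by one block, and $\Phi(r)=s\bullet r$ whenever $r_1\ne r_d$.

Suppose $r$ contains both letters. Then $S(r)$ begins with a longest cyclic run of zeros, so it ends with $1$. Likewise $L(r)$ begins with $1$ and ends with $0$. So for such $r$,
$$\Phi(S(r))=s\bullet S(r),\qquad \Phi(L(r))=s\bullet L(r). \tag{3}$$

The *path* of $y_1y_2\cdots$ from level $H_0$ is the sequence of levels $H_n=H_0+h(y_1\cdots y_n)$. It determines the letters, and the height of a factor is the change of level across it. The path of the block $\bar aub$ from level $\bar a$ is
$$\bar a,\ \{\rho\},\ \{2\rho\},\ \dots,\ \{(q-1)\rho\},\ \bar b. \tag{4}$$
For $a=b=1$ this is the definition of $s$. Changing the first letter to $1$ compensates for starting one unit higher, and changing the last letter to $0$ raises the last level by one. This gives the other cases.

By (4), the path of $\Phi(r)^\infty$ from level $\bar r_d$ stays in $[0,1]$, and it touches $0$ or $1$ only at block boundaries.

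**Lemma 4.** *The narrow words are exactly the rotations of the words $\Phi(r)$. They all have height $0$.*

*Proof.* We have just seen that $\Phi(r)$ is narrow. Conversely, let $y$ be narrow. The heights $h(y^n)=nh(y)$ are bounded, so $h(y)=0$. Hence $|y|=dq$ for an integer $d$, and the path of $y^\infty$ is periodic.

Rotate $y$ so that the path starts at its lowest level, and take $H_0=0$. Then $0\le H_n\le1$ and $H_n\equiv n\rho\pmod1$ for all $n$. This forces $H_n=\{n\rho\}$ when $q\nmid n$, and $H_{iq}=\bar r_i$ for some letters $r_i$ with $r_0=r_d$. By (4), this is the path of $\Phi(r_1\cdots r_d)^\infty$. ∎

**Lemma 5.** *(a) $\Phi(r)$ is primitive if and only if $r$ is.*

*(b) If $r$ contains both letters, then $S(\Phi(r))=s\bullet S(r)$ and $L(\Phi(r))=s\bullet L(r)$.*

*Proof.* (a) If $r=v^n$, then $\Phi(r)=\Phi(v)^n$. Conversely, if $\Phi(r)=v^n$, then $h(v)=0$, so $q$ divides $|v|$. Since $r$ consists of every $q$-th letter of $\Phi(r)$, it is an $n$-th power too.

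(b) The nonempty prefixes of $0u0$ have positive height by (4). By Lemma 3(a), no rotation of $\Phi(r)$ begins with a word of length $q$ smaller than $0u0$. The rotation $\Phi(S(r))$ does begin with $0u0$. Hence so does the least rotation.

Since $h(0u0)=1$, every occurrence of $0u0$ runs from level $0$ to level $1$, so it is a block. The least rotation is therefore $\Phi(r')=s\bullet r'$ for a rotation $r'$ of $r$ that begins with $0$ and ends with $1$. By (2) and (3), $r'=S(r)$.

For $L$, reverse the inequalities and use $1u1$. By (4), its nonempty prefixes have negative height, and $h(1u1)=-1$. ∎

## 4. Proof of Theorem 2

We use strong induction on $m$, and show along with (a) that $W_c$ is $k/m$-narrow.

Given $0<k<m$, put $\rho=k/m$, $s=\mathbf w_\rho$ and $d=\gcd(m,k)<m$, so that $|s|=m/d$. If $d=1$, the only chain beginning with $(m,k)$ is $(m,k)$ itself, and its word is $s$. If $d>1$, then
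$$c=(m,k,k_2,\dots,k_j)\ \longmapsto\ c^*=(d,k_2,\dots,k_j)$$
is an order-preserving bijection from the chains beginning with $(m,k)$ to the $d$-chains, and $W_c=s\bullet W_{c^*}$.

**(a)** If $d=1$, then $W_c=s=\Phi(1)$, which is Lyndon by (1) and Lemma 5(a). If $d>1$, then $W_{c^*}$ is Lyndon of length $d$ by induction, so $W_c=\Phi(W_{c^*})$ by (3). Lemma 5 shows that $W_c$ is Lyndon and that
$$L(W_c)=s\bullet L(W_{c^*}). \tag{5}$$
In both cases $W_c$ has length $m$. By Lemma 4 it is narrow and has $\rho m=k$ ones.

**(b)** Let $c=(m,k,\dots)\prec e=(m,l,\dots)$. If $k=l$, then $d>1$ and $c^*\prec e^*$. Both inequalities follow from the induction hypothesis, (2) and (5).

If $k<l$, then
$$h_{l/m}(W_cW_c)=2(l-k)>1,\qquad h_{k/m}(W_eW_e)=2(k-l)<-1.$$
Since $W_e$ is $l/m$-narrow, Lemma 3(b) gives $W_c=S(W_c)\prec S(W_e)=W_e$. Since $W_c$ is $k/m$-narrow, it also gives $L(W_e)\succ L(W_c)$.

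**(c)** As $x$ is primitive and $m\ge2$, we have $0<k<m$. With $\rho=k/m$ we have $h(x)=0$.

*Suppose $x$ is not narrow.* Take a factor $v$ of $x^\infty$ with $|h(v)|>1$, and extend it to a factor $vv'$ whose length is a multiple of $m$. Then $h(v')=-h(v)$. So $x^\infty$ has both a factor of height $>1$ and a factor of height $<-1$. By Lemma 3(b) with $y=W_c$, any chain $c$ beginning with $(m,k)$ has the required properties.

*Suppose $x$ is narrow.* By Lemmas 4 and 5(a), $x$ is a rotation of $\Phi(r)$ for a primitive word $r$ of length $d$. If $d=1$, then $\Phi(r)$ is $s$ or $L(s)$, and $c=(m,k)$ works. If $d>1$, induction gives a $d$-chain $c^*$ with $S(r)\preceq W_{c^*}$ and $L(W_{c^*})\preceq L(r)$. For the corresponding chain $c$, Lemma 5(b), (2) and (5) give
$$S(x)=s\bullet S(r)\preceq W_c,\qquad L(W_c)\preceq s\bullet L(r)=L(x).\qquad ∎$$

## 5. Proof of Theorem 1

It remains to pass from words to orbits. In this section all words have length $m$ and contain both letters. Write $[w]=[w]_\beta$, and let $\sigma$ move the first letter of a word to the end. Note that $\beta(\sigma w)=\beta(w)$.

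**Lemma 6.** *(a) We have $[v]<1$ for all rotations $v$ of $w$ if and only if $\beta>\beta(w)$.*

*(b) If $\beta\ge\beta(w)$ and $w\prec w'$, then $[w]<[w']$.*

*(c) If $L(w)\prec L(w')$, then $\beta(w)<\beta(w')$.*

*Proof.* If $v\prec v'$ first differ in position $n$, then
$$[v']-[v]=\beta^{-n}\bigl(1+[\sigma^nv']-[\sigma^nv]\bigr)>\beta^{-n}\bigl(1-[\sigma^nv]\bigr). \tag{6}$$

(a) The condition $\beta>\beta(w)$ means $[L(w)]<1$, so it is necessary. Assume it holds, and let $v$ be a rotation of $w$ with the largest value $M=[v]$. If $M\ge1$, then $v\prec L(w)$, and (6) gives the contradiction
$$1-M>[L(w)]-[v]>\beta^{-n}(1-M)\ge1-M.$$

(b) By (a) and continuity, $[\sigma^nw]\le1$ for all $n$. Apply (6).

(c) At $\beta=\beta(w)$, part (b) gives $[L(w')]>[L(w)]=1$. Hence $\beta(w')>\beta(w)$. ∎

*Orbits.* Let $x$ be primitive with $\beta(x)<\beta$. From $\beta[v]=v_1+[\sigma v]$ and Lemma 6(a), we get $T_\beta[v]=[\sigma v]$ for each rotation $v$ of $x$. By Lemma 6(b) these $m$ values are distinct. So they form an orbit of least period $m$, whose least point is $[S(x)]>0$.

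Conversely, let $z$ have least period $m$. Its digits $x_n=\lfloor\beta T_\beta^{n-1}(z)\rfloor\in\{0,1\}$, for $1\le n\le m$, form a word $x$ with $T_\beta^n(z)=[\sigma^nx]$. These $m$ values are distinct and less than $1$. So $x$ is primitive, and $\beta(x)<\beta$ by Lemma 6(a).

Such an orbit lies in $K_\beta(t)$ exactly when $t$ is at most its least point. Thus, with $\max\emptyset=0$,
$$\tau_m(\beta)=\max\{[S(x)]: x\text{ primitive of length }m,\ \beta(x)<\beta\}.$$

*The formula.* For each such $x$, Theorem 2(c) and Lemma 6(b),(c) give a chain $c$ with $\beta_c\le\beta(x)<\beta$ and $[S(x)]\le[W_c]$. Each $W_c$ is itself Lyndon of length $m$, so
$$\tau_m(\beta)=\max\{[W_c]:\beta_c<\beta\}.$$
By Theorem 2(b) and Lemma 6(c), $\beta_{c_1}<\dots<\beta_{c_N}$. By Theorem 2(b) and Lemma 6(b), the maximum is attained at the last chain with $\beta_c<\beta$, if there is one. Since $W_{c_N}=\mathbf w_{(m-1)/m}$, this is the stated formula.

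*Discontinuities.* The formula shows that $\tau_m$ is continuous away from the points $\beta_{c_i}$. At $\beta=\beta_{c_i}$ its right limit is $[W_{c_i}]>0$. Its value there is $0$ if $i=1$. If $i>1$, its value is $[W_{c_{i-1}}]$, which is less than $[W_{c_i}]$ by Lemma 6(b). So each $\beta_{c_i}$ is a jump. ∎

## 6. Two further consequences

**Extremal words** [KP, Theorem 3.1]. Let $0<k<m$ and $d=\gcd(m,k)$, and let $x$ range over the primitive words of length $m$ with $k$ ones. By Theorem 2, $\max S(x)$ is attained by the word of the last chain beginning with $(m,k)$, and $\min L(x)$ by the word of the first. For $d=1$ this gives $\mathbf w_{k/m}$ and $L(\mathbf w_{k/m})$. For $d>1$ the two chains are $(m,k,d-1)$ and $(m,k,1)$, so by (5),
$$\max S(x)=\mathbf w_{k/m}\bullet01^{d-1},\qquad \min L(x)=\mathbf w_{k/m}\bullet10^{d-1}.$$

**Lorenz shifts** [KP, Theorem 1.6]. Let $\mathbf a,\mathbf b$ be infinite binary sequences and $m\ge2$. By Theorem 2(a),(c), some sequence of least period $m$ has all its shifts in $[\mathbf a,\mathbf b]$ if and only if $\mathbf a\preceq W_c^\infty$ and $L(W_c)^\infty\preceq\mathbf b$ for some $m$-chain $c$. By Theorem 2(b), the largest such $\mathbf a$ is $W_c^\infty$, where $c$ is the last chain with $L(W_c)^\infty\preceq\mathbf b$. If there is no such chain, there is no such $\mathbf a$.
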